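\documentclass[10pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\EP}[1]{E^{\mathcal{P}}_{#1}}
\DeclareMathOperator{\fchar}{char}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\title{Sign functions and peak representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aguiar, Brauner and Reiner identified the \emph{peak representations} of the symmetric group with the cohomology groups of the configuration space of $\R\mathbb{P}^2\times\R$, and decomposed them, with a bigraded refinement, into \emph{Thrall's higher Lie characters}. We give a short proof using functions on the chambers of the type $B$ reflection arrangement. The main point is that an even function is a sum of monomials of even degree. No presentation of a cohomology ring is needed.
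\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the two main theorems of Aguiar, Brauner and Reiner \cite{ABR}. These relate three families of representations of the symmetric group $\Sn$, coming from a configuration space, from the peak algebra, and from the free Lie algebra.

\subsection*{Overview}
Fix $n\ge 2$ and a field $\kk$ with $\fchar(\kk)\neq 2$, and take cohomology with coefficients in $\kk$. The condition $\fchar(\kk)>n$ always includes characteristic zero. The group $W$ of signed permutations acts on
\[
Y_n:=\{x\in(\R^3)^n : x_i\neq 0 \text{ for all } i,\ \ x_i\ne\pm x_j \text{ for } i<j\}.
\]
Its normal subgroup $\Gamma=\Z_2^n$ of sign changes acts freely, and $\Sn=W/\Gamma$ acts on the quotient
\[
Z_n:=Y_n/\Gamma\cong \Conf_n(\R\mathbb{P}^2\times\R).
\]

\subsection*{Peak idempotents}
Let $\varphi:\kk W\to\kk\Sn$ be the map that forgets signs. When $\fchar(\kk)>n$, the algebra $\kk W$ contains the type $B$ Eulerian idempotents $E_0,\dots,E_n$, recalled in \eqref{eq:eulerian}. Their images $\EP{j}:=\varphi(E_j)$ lie in the peak algebra \cite{ABN} and are called the \emph{peak idempotents}.

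\begin{theorem}[{cf.\ \cite[Thm.~1.1]{ABR}}]\label{thm:one}
Let $\fchar(\kk)\neq2$.
\begin{itemize}
\item[(i)] The regular module $\kk\Sn$ has a filtration whose associated graded module is $H^*Z_n$. One has $H^*Z_n\cong\kk\Sn$ if and only if $\fchar(\kk)>n$.
\item[(ii)] If $\fchar(\kk)>n$, then $H^{2k}Z_n\cong(\kk\Sn)\EP{n-k}$ as $\kk\Sn$-modules for $0\le k\le n$.
\item[(iii)] The cohomology $H^*Z_n$ is concentrated in degrees divisible by $4$. If $\fchar(\kk)>n$, then $\EP{n-k}=0$ for odd $k$.
\end{itemize}
\end{theorem}

Part (i) contains a correction. In \cite{ABR} the isomorphism $H^*Z_n\cong\kk\Sn$ is asserted whenever $\fchar(\kk)\ne2$. It fails for $3\le\fchar(\kk)\le n$, where the direct summand $H^0Z_n=\kk$ is not projective. All the other assertions of \cite[Thms.~1.1, 1.2]{ABR} are proved here under their original hypotheses.

\subsection*{Higher Lie characters}
One can view $H^*Z_n$ as the subring $(H^*Y_n)^\Gamma$. The ring $H^*Y_n$ is generated by classes of degree two, one for each hyperplane $x_i=0$ or $x_i=\pm x_j$ of $\R^n$. Let $\uu$ be the ideal generated by the classes of the hyperplanes $x_i=0$. The associated graded ring of $H^*Z_n$ for the $\uu$-adic filtration has the bigraded components
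\[
G_{k,\ell}:=\frac{H^{2k}Z_n\cap\uu^{k-\ell}}{H^{2k}Z_n\cap\uu^{k-\ell+1}},\qquad 0\le\ell\le k\le n;
\]
see \cite[\S6.1]{ABR}. For a partition $\lambda\vdash n$, let $\len(\lambda)$ and $\odd(\lambda)$ count its parts and its odd parts, and let $\Lie_\lambda$ be the higher Lie representation of Thrall \cite{Thrall}.

\begin{theorem}[{\cite[Thm.~1.2]{ABR}}]\label{thm:two}
If $\fchar(\kk)>n$, then for $0\le\ell\le k\le n$ there are isomorphisms of $\kk\Sn$-modules
\[
(\kk\Sn)\EP{n-k}\cong H^{2k}Z_n\cong\bigoplus_{\substack{\lambda\vdash n\\ \odd(\lambda)=n-k}}\Lie_\lambda,
\qquad\qquad
G_{k,\ell}\cong\bigoplus_{\substack{\lambda\vdash n\\ \odd(\lambda)=n-k\\ \len(\lambda)=n-\ell}}\Lie_\lambda .
\]
In particular, $\dim H^{2k}Z_n$ is the number of permutations in $\Sn$ having exactly $n-k$ cycles of odd length.
\end{theorem}

\subsection*{The method and earlier work}
The proof in \cite{ABR} starts from generators and relations for $H^*Y_n$. It finds Gr\"obner bases after a change of variables and again after a degeneration, and builds a basis of invariants by a recursive Pairing Lemma. It then develops a linear presentation in order to define a comparison map to $H^*\Conf_n(\R^3)$, whose decomposition into higher Lie characters was known.

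We work instead in the ring of functions on chambers, filtered by degree in the functions $\sgn(x_i)$ and $\sgn(x_i\pm x_j)$. Its associated graded ring is $H^*Y_n$. This choice has three advantages.
\begin{itemize}
\item A $\Gamma$-invariant function is just a function of the relative order of $|x_1|,\dots,|x_n|$, that is, a function on $\Sn$. No comparison map has to be constructed.
\item An invariant function of $m$ coordinates is even and has degree at most $m$, so it has degree at most $2\lfloor m/2\rfloor$. This replaces the Pairing Lemma, and it explains the statistic $\sum_i2\lfloor\lambda_i/2\rfloor=n-\odd(\lambda)$.
\item The action of the Eulerian idempotents is found by counting lattice points in a cube.
\end{itemize}

From \cite{ABR} we keep the passage to $\Gamma$-invariants and the idea of sorting monomials by the components of a graph. The parity of the sizes of these components appears there in Corollary~7.2. Theorem~\ref{thm:one}(ii) is deduced in \cite{ABR} from Brauner's isomorphism $H^{2k}Y_n\cong(\kk W)E_{n-k}$ \cite{Brauner}, which we do not assume. Our direct argument uses the type $B$ form \cite{BB} of the riffle shuffle count of Bayer and Diaconis \cite{BD}. That shuffle is a hyperplane walk in the sense of Bidigare, Hanlon and Rockmore \cite{BHR}, and the idea of studying such walks through the degree filtration is due to Denham \cite{Denham}. For related computations with the peak algebra and type $B$ shuffles acting on products of Lie elements, see Aguiar, Nyman and Orellana \cite[\S7]{ANO} and Pang \cite{Pang}. Lemmas~\ref{lem:span} and~\ref{lem:lie} are forms of standard facts, namely the no-broken-circuit basis and the behavior of Lie elements under restriction to subwords (compare \cite{AM,GR}). We prove both.

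\subsection*{Organization}
\begin{itemize}
\item Section~\ref{sec:background} fixes notation and states the results that we quote.
\item Section~\ref{sec:one} proves Theorem~\ref{thm:one}.
\item Section~\ref{sec:parity} determines the two filtrations on invariant functions.
\item Section~\ref{sec:two} deduces Theorem~\ref{thm:two}.
\end{itemize}

\section{Background}\label{sec:background}

This section recalls chamber functions, their relation to cohomology, and the definitions of $E_j$ and $\Lie_\lambda$.

\subsection{Chambers and sign functions}
Call the linear forms $\pm x_i$ and $\pm x_i\pm x_j$ ($i\neq j$) on $\R^n$ \emph{roots}. With the convention $x_{-i}=-x_i$, their kernels cut $\R^n$ into the chambers
\[
wC=\{0<x_{w(1)}<\dots<x_{w(n)}\},\qquad w\in W,
\]
where $C=\{0<x_1<\dots<x_n\}$. Let $R$ be the ring of locally constant $\kk$-valued functions on the union of the chambers, with $W$ acting by $(wf)(x)=f(w^{-1}x)$. Writing $f(w)$ for the value on $wC$ identifies $R$ with the dual module $(\kk W)^*$. The invariant ring
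\[
A:=R^\Gamma=(\kk\Sn)^*
\]
consists of the functions that depend only on the permutation $\sigma$ with $|x_{\sigma(1)}|<\dots<|x_{\sigma(n)}|$.

Each root $\alpha$ gives a \emph{sign function} $s_\alpha:=\sgn\alpha\in R$. A \emph{monomial of degree $k$} is a product $s_{\alpha_1}\cdots s_{\alpha_k}$, with repetitions allowed. Let $F_k$ be the span of the monomials of degree at most $k$, and let $F_{-1}=0$. The map $x\mapsto-x$ belongs to $\Gamma$, and
\begin{equation}\label{eq:parity}
g(-x)=(-1)^k g(x)\qquad\text{for every monomial $g$ of degree $k$.}
\end{equation}

\subsection{Cohomology}
A root $\alpha$ also defines a map $Y_n\to\R^3\setminus\{0\}$. Let $u_\alpha$ be the pullback along this map of the standard generator of $H^2(\R^3\setminus\{0\};\Z)$. The next theorem is the type $B$ case of a result valid for all real arrangements. Its first assertion is due to Varchenko and Gelfand \cite{VG}. The second is due to Moseley \cite{Moseley} over $\mathbb{Q}$, and is proved over $\Z$ by Dorpalen-Barry, Proudfoot and Wang \cite[Thm.~1.1]{DPW}.

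\begin{theorem}
Filter the ring of $\Z$-valued functions on chambers by degree in the Heaviside functions $h_\alpha=(1+\sgn\alpha)/2$. The filtration reaches the whole ring in degree $n$, and its quotients are free abelian groups. The assignment $h_\alpha\mapsto u_\alpha$ defines a degree-doubling isomorphism from the associated graded ring to $H^*(Y_n;\Z)$.
\end{theorem}

By freeness we may tensor with $\kk$. Thus $F_n=R$ and
\begin{equation}\label{eq:Y}
H^*Y_n=\bigoplus_{k=0}^nF_k/F_{k-1},
\end{equation}
where $F_k/F_{k-1}$ lies in degree $2k$ and $s_\alpha$ represents $2u_\alpha$. This identification is $W$-equivariant, since $w$ acts on both $s_\alpha$ and $u_\alpha$ by replacing $\alpha$ with $\alpha\circ w^{-1}$.

Because $2$ is invertible, the averaging operator $e:=2^{-n}\sum_{\gamma\in\Gamma}\gamma$ projects any $\kk W$-module onto its $\Gamma$-invariants. So taking invariants commutes with quotients and with sums of submodules. For the same reason, the transfer for the covering $Y_n\to Z_n$ gives $H^*Z_n=(H^*Y_n)^\Gamma$ \cite[Prop.~3G.1]{Hatcher}. Hence $Z_n$ has no cohomology in odd degrees, and
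\begin{equation}\label{eq:Z}
H^{2k}Z_n=(F_k/F_{k-1})^\Gamma=F_k^\Gamma/F_{k-1}^\Gamma .
\end{equation}

\subsection{Eulerian idempotents}
Assume for the rest of Section~\ref{sec:background} that $\fchar(\kk)>n$. For $w\in W$, set $w(0)=0$ and let $\des(w)$ count the $i\in\{0,\dots,n-1\}$ with $w(i)>w(i+1)$. Bergeron and Bergeron \cite{BB} showed that the elements $E_j$ defined by
\begin{equation}\label{eq:eulerian}
\sum_{j=0}^n t^jE_j=\sum_{w\in W}\binom{\frac{t-1}{2}+n-\des(w)}{n}\,w
\end{equation}
are orthogonal idempotents with sum $1$.

\subsection{Higher Lie representations}
Identify $\kk\Sn$ with the multilinear part of the free associative algebra $\kk\langle a_1,\dots,a_n\rangle$ via $\sigma\mapsto a_{\sigma(1)}\cdots a_{\sigma(n)}$. Left multiplication then relabels the letters. For nonempty $S\subseteq[n]$, let $\Lie[S]$ be the span of the iterated commutators that use each $a_i$ with $i\in S$ exactly once and use no other letter. It has dimension $(|S|-1)!$. For a set partition $\pi=\{S_1,\dots,S_p\}$ of $[n]$, let $L_\pi$ be the span of the symmetrized products
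\[
\sum_{\tau\in\mathfrak{S}_p}P_{\tau(1)}\cdots P_{\tau(p)},\qquad P_i\in\Lie[S_i].
\]
The Poincar\'e--Birkhoff--Witt theorem for the free Lie algebra $\mathfrak{L}$ (see \cite{Reutenauer}) gives
\begin{equation}\label{eq:pbw}
\kk\Sn=\bigoplus_\pi L_\pi,\qquad L_\pi\cong\bigotimes_{S\in\pi}\Lie[S].
\end{equation}
The hypothesis $\fchar(\kk)>n$ suffices here: on associated graded spaces, symmetrization is multiplication by $p!$ on $\Sym^p\mathfrak{L}$, and only $p\le n$ occurs. One has $\sigma L_\pi=L_{\sigma\pi}$. By definition, $\Lie_\lambda$ is the sum of the $L_\pi$ for which the block sizes of $\pi$ form the partition $\lambda$. By \eqref{eq:pbw}, its dimension is the number of permutations of cycle type $\lambda$.

\subsection{Semisimplicity}
Under the same hypothesis $\kk\Sn$ is semisimple, and its simple modules are self-dual \cite[Thm.~11.5]{James}. Hence every finite-dimensional $\kk\Sn$-module is isomorphic to its dual.

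\section{Proof of Theorem~\ref{thm:one}: Peak representations via shuffling}\label{sec:one}

We first compute how the Eulerian idempotents act on the filtration $F_k$. For $z\in\kk W$, define an operator $z^\vee$ on $R=(\kk W)^*$ by $(z^\vee f)(v):=f(vz)$. It commutes with the action of $W$.

\begin{lemma}\label{lem:shuffle}
Let $\fchar(\kk)>n$ and $0\le j,k\le n$. Then $E_j^\vee$ preserves $F_k$. On $F_k/F_{k-1}$ it acts as the identity if $j=n-k$, and as zero otherwise.
\end{lemma}

\begin{proof}
For an integer $m\ge0$, let $T_m:=\sum_j(2m+1)^jE_j^\vee$ and $Q:=\{-m,\dots,m\}^n$. We claim that if $x$ lies in a chamber and all $|x_i|<\frac12$, then
\begin{equation}\label{eq:cube}
(T_mf)(x)=\sum_{c\in Q}f(c+x).
\end{equation}
Since $Q$ is $W$-stable, it suffices to check this for $x\in C$. Then $c+x\in wC$ exactly when
\[
0=c_{w(0)}\le c_{w(1)}\le\dots\le c_{w(n)}\le m,
\]
with $c_{w(i)}<c_{w(i+1)}$ whenever $w(i)>w(i+1)$; here $c_0:=0$. There are $\binom{m+n-\des(w)}{n}$ such $c$. So \eqref{eq:cube} follows from \eqref{eq:eulerian} with $t=2m+1$.

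Now consider a monomial $g=s_{\alpha_1}\cdots s_{\alpha_k}$. Suppose first that its roots are linearly dependent. After renumbering them and changing their signs, we have $b_1\alpha_1+\dots+b_p\alpha_p=0$ with $p\geq1$ and all $b_i>0$. These $p$ roots are never all positive, so $\prod_{i\le p}(1+s_{\alpha_i})=0$, and therefore $g\in F_{k-1}$. By induction, $F_k$ is spanned by the monomials of degree at most $k$ whose roots are independent.

Suppose then that the roots of $g$ are independent, and let $X:=\bigcap_i\ker\alpha_i$. As a function of the point $x$ in \eqref{eq:cube}, the factor $s_\alpha(c+x)$ equals $s_\alpha(x)$ if $\alpha(c)=0$, and is constant otherwise. So $g(c+x)$ equals $g(x)$ if $c\in X$, and lies in $F_{k-1}$ otherwise. The subspace $X$ has $n-k$ free coordinates, and each remaining coordinate is zero or is $\pm$ a free one. Thus $|X\cap Q|=(2m+1)^{n-k}$, and
\[
T_mg\equiv(2m+1)^{n-k}g\pmod{F_{k-1}}.
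\]

The numbers $t=2m+1$ for $0\le m\le n$ are distinct in $\kk$. By interpolation, each $E_j^\vee$ is a linear combination of $T_0,\dots,T_n$, so it preserves the filtration. On $F_k/F_{k-1}$ the identity $\sum_jt^jE_j^\vee=t^{n-k}\cdot\mathrm{id}$ holds for $n+1$ values of $t$, so we may compare coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
(i) The submodules $F_k^\Gamma$ filter $A=(\kk\Sn)^*\cong\kk\Sn$, with associated graded module $H^*Z_n$ by \eqref{eq:Z}. If $\fchar(\kk)>n$, the filtration splits. Conversely, if $H^*Z_n\cong\kk\Sn$, then its trivial summand $H^0Z_n$ is projective, so the augmentation $\kk\Sn\to\kk$ splits. Every invariant of $\kk\Sn$ is a multiple of $\sum_\sigma\sigma$, so this forces $n!\ne0$ in $\kk$.

(ii) Let $P$ be the restriction of the idempotent $E_{n-k}^\vee$ to $A$. It is the transpose of right multiplication by $\EP{n-k}$ on $\kk\Sn$, so $PA\cong((\kk\Sn)\EP{n-k})^*$. On the other hand, $PA$ is filtered by the submodules $PF_i^\Gamma=PA\cap F_i^\Gamma$, with quotients $P(F_i^\Gamma/F_{i-1}^\Gamma)$. By Lemma~\ref{lem:shuffle}, this quotient is $H^{2k}Z_n$ for $i=k$ and is zero for $i\neq k$. Hence $PA\cong H^{2k}Z_n$, and self-duality finishes the proof.

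(iii) By \eqref{eq:parity}, an element of $\Gamma$ acts on $F_k/F_{k-1}$ as $(-1)^k$. So \eqref{eq:Z} vanishes for odd $k$. The assertion about $\EP{n-k}$ then follows from (ii).
\end{proof}

\section{Filtrations on invariant functions}\label{sec:parity}

The aim of this section is to describe $F_k^\Gamma$, and a refinement of it, in terms of set partitions. Only $\fchar(\kk)\ne2$ is needed.

Call a factor $s_{\pm x_i\pm x_j}$ of a monomial an \emph{edge} joining $i$ and $j$. Let $F_{k,\ell}$ be the span of the monomials having degree at most $k$ and at most $\ell$ edges. This is a $W$-stable subspace, with $F_{k,k}=F_k$ and $F_{k,-1}=0$.

\begin{lemma}\label{lem:span}
For every $n\geq1$, one has $R=F_{n,n-1}$.
\end{lemma}

\begin{proof}
For $n=1$, the ring is spanned by $1$ and $s_{x_1}$. For $n>1$, a chamber is specified by a chamber $C'$ for $(x_1,\dots,x_{n-1})$ together with a condition $y<x_n<y'$, where $y,y'\in\{0,\pm x_1,\dots,\pm x_{n-1},\pm\infty\}$. Its indicator function is
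\[
\mathbf{1}_{C'}\cdot\tfrac12\bigl(\sgn(x_n-y)-\sgn(x_n-y')\bigr).
\]
The first factor lies in $F_{n-1,n-2}$ by induction, and the second lies in $F_{1,1}$.
\end{proof}

For a set partition $\pi$ of $[n]$, let $A_\pi\subseteq A$ consist of the functions that depend only on the relative order of the $|x_i|$ within each block of $\pi$. If the block sizes of $\pi$ form the partition $\lambda$, put
\[
d(\pi):=\sum_{S\in\pi}2\left\lfloor\frac{|S|}{2}\right\rfloor=n-\odd(\lambda),
\qquad
r(\pi):=\sum_{S\in\pi}(|S|-1)=n-\len(\lambda).
\]

\begin{lemma}[Parity Lemma]\label{lem:parity}
One has $F_{k,\ell}^\Gamma=\sum A_\pi$, summed over all $\pi$ with $d(\pi)\le k$ and $r(\pi)\le\ell$.
\end{lemma}

\begin{proof}
Note that $2\lfloor|S|/2\rfloor$ is both the largest even integer $\le|S|$ and the smallest even integer $\ge|S|-1$.

($\supseteq$) The space $A_\pi$ is spanned by products $\prod_{S\in\pi}f_S$, where $f_S$ depends only on the relative order of the $|x_i|$ with $i\in S$. Apply Lemma~\ref{lem:span} to the coordinates in $S$. It expresses $f_S$ as a linear combination of monomials of degree at most $|S|$ with at most $|S|-1$ edges. Since $f_S(x)=\frac12(f_S(x)+f_S(-x))$, equation \eqref{eq:parity} lets us discard those of odd degree. The others have degree at most $2\lfloor|S|/2\rfloor$. Multiplying over the blocks gives $A_\pi\subseteq F_{d(\pi),r(\pi)}^\Gamma$.

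($\subseteq$) The space $F_{k,\ell}^\Gamma$ is spanned by the nonzero averages $e(g)$, where $g$ is a monomial of degree at most $k$ with at most $\ell$ edges. Let $\pi$ be the partition of $[n]$ into the connected components of the graph formed by the edges of $g$. Write $g=\prod_{S\in\pi}g_S$, where $g_S$ collects the factors involving coordinates in $S$. Signs in different blocks are changed independently, so
\[
e(g)=\prod_{S\in\pi}e(g_S)\in A_\pi .
\]
Since $S$ is connected, $g_S$ has at least $|S|-1$ edges. This gives $r(\pi)\le\ell$. Since $e(g_S)\ne0$, the degree of $g_S$ is even by \eqref{eq:parity}, so it is at least $2\lfloor|S|/2\rfloor$. This gives $d(\pi)\le k$.
\end{proof}

\begin{example}
For $n=2$ and $\pi=\{\{1,2\}\}$ one has $(d(\pi),r(\pi))=(2,1)$. The space $A_\pi$ is spanned by $1$ and
\[
\sgn(|x_2|-|x_1|)=1+s_{x_1}s_{x_2-x_1}-s_{x_1}s_{x_2+x_1}\in F_{2,1}.
\]
\end{example}

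\section{Proof of Theorem~\ref{thm:two}: Decomposition into higher Lie characters}\label{sec:two}

Assume $\fchar(\kk)>n$. It remains to compare the spaces $A_\pi$ with the decomposition $A=\bigoplus_\pi L_\pi^*$ dual to \eqref{eq:pbw}. Here $L_\pi^*$ is the space of functionals on $\kk\Sn$ that vanish on every $L_\rho$ with $\rho\neq\pi$. Write $\rho\le\pi$ when $\rho$ refines $\pi$.

\begin{lemma}\label{lem:lie}
One has $A_\pi=\bigoplus_{\rho\le\pi}L_\rho^*$.
\end{lemma}

\begin{proof}
Consider the algebra map
\[
\theta:\kk\langle a_1,\dots,a_n\rangle\longrightarrow\bigotimes_{S\in\pi}\kk\langle a_i:i\in S\rangle
\]
that places each letter in the tensor factor of its block. It sends a word to the tensor product of its subwords on the blocks. So $A_\pi$ consists of the functionals on $\kk\Sn$ that factor through $\theta$.

Suppose that an iterated commutator involves letters from more than one block, and take a minimal subexpression $[P,P']$ that does so. Then $P$ and $P'$ each involve a single block, and these two blocks differ. Hence $\theta(P)$ and $\theta(P')$ commute, and $\theta$ kills the whole commutator. It follows that $\theta(L_\rho)=0$ unless $\rho\le\pi$, which proves the inclusion $\subseteq$.

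The left side has dimension $\prod_{S\in\pi}|S|!$. So does the right side, by \eqref{eq:pbw} applied to each block, because a refinement of $\pi$ is a choice of a set partition of each block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Refining a set partition increases neither $d$ nor $r$. So Lemmas~\ref{lem:parity} and~\ref{lem:lie} give
\begin{equation}\label{eq:split}
F_{k,\ell}^\Gamma=\bigoplus_{\substack{d(\pi)\le k\\ r(\pi)\le\ell}}L_\pi^*,
\qquad\qquad
F_k^\Gamma=\bigoplus_{d(\pi)\le k}L_\pi^*.
\end{equation}
The second formula is the case $\ell=k$ of the first, since $r(\pi)\le d(\pi)$.

The space $H^{2k}Y_n\cap\uu^{k-\ell}$ is spanned by the products of $k$ classes $u_\alpha$ in which at least $k-\ell$ of the roots have the form $\pm x_i$. Under \eqref{eq:Y} it is therefore $(F_{k,\ell}+F_{k-1})/F_{k-1}$. Taking $\Gamma$-invariants and using \eqref{eq:split}, we obtain isomorphisms of $\kk\Sn$-modules
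\[
H^{2k}Z_n=\frac{F_k^\Gamma}{F_{k-1}^\Gamma}\cong\bigoplus_{d(\pi)=k}L_\pi^*,
\qquad\qquad
G_{k,\ell}\cong\frac{F_{k,\ell}^\Gamma+F_{k-1}^\Gamma}{F_{k,\ell-1}^\Gamma+F_{k-1}^\Gamma}\cong\bigoplus_{\substack{d(\pi)=k\\ r(\pi)=\ell}}L_\pi^*.
\]
The set partitions with block sizes $\lambda$ have $d(\pi)=n-\odd(\lambda)$ and $r(\pi)=n-\len(\lambda)$, and together they contribute $\Lie_\lambda^*\cong\Lie_\lambda$. This proves both decompositions. The isomorphism with $(\kk\Sn)\EP{n-k}$ is Theorem~\ref{thm:one}(ii), and the formula for $\dim H^{2k}Z_n$ follows because $\dim\Lie_\lambda$ counts the permutations of cycle type $\lambda$.
\end{proof}

\end{document}
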